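# A Sharp Global Threshold for Porpoising and Runaway Ascent in a Delay-Differential Model of a Scuba Diver

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diver who corrects depth after a reaction delay may hover, oscillate, or run away. Herho et al. recently modeled these outcomes by a saturated delay differential equation and examined four parameter sets numerically. We prove global results for the same equation, retaining Boyle's law, quadratic drag, and saturation. For any proportional gain above the static limit, any nonnegative derivative gain, and sufficiently strong drag, the linear Hopf delay is the exact threshold for porpoising of any amplitude. Up to and including that delay, every solution that does not run away converges to an equilibrium. Just beyond it there is exactly one periodic orbit, which is stable and has an explicit amplitude, linear in the delay excess. Within a stated speed range, the runaway boundary consists of two separatrices that do not depend on the gains or the delay, and no controller can enlarge the region between them. The drag conditions are explicit and hold for the published baseline diver when the drag area is at least $0.55\,\mathrm{m}^2$. A counterexample shows that some drag condition is necessary.

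## 1 Introduction

When delayed feedback holds a body at an unstable equilibrium, the characteristic roots decide whether small disturbances die out. This calculation underlies much of the theory of human balance [2, 3]. It says little about large disturbances. A linearly stable loop may also support a finite oscillation, and a bounded actuator may lose a state that a better strategy would have recovered.

Both possibilities matter in diving. Herho et al. [1] modeled the diver as a delayed proportional-derivative regulator of compressible buoyancy. They computed a critical delay of $3.357\,$s for a baseline diver and observed an oscillation, called porpoising, whose amplitude grows linearly beyond that delay. On a grid of initial conditions they also found the same escape threshold for differently tuned divers. These nonlinear findings rest on finite simulations. They leave open whether oscillations exist below the critical delay, whether the observed cycle is the only one, and where exactly the escape boundary lies.

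Earlier theory treats parts of this problem. Steinherr Zazo and Rademacher [4] proved local linear amplitude laws for ordinary differential equations with terms such as $|v|v$, and our local calculation follows the same Lyapunov–Schmidt approach. Our global argument uses the frequency-domain method of Popov [5], with the additional term that Yakubovich [6] introduced for nonlinearities of restricted slope. Zhang et al. [7, 8] showed that multiplier methods reach the linear stability limit for several classes of rational plants in series with a delay, while the example in [9] indicates that this can fail at third order. In the diver, the delay lies inside the linear block that the drag acts on, and there are two further nonlinearities. Favez et al. [10] described the regions of attraction of saturated planar saddles through invariant manifolds, for linear plants without delay.

This study answers the three questions above when the drag is sufficiently strong. The main new step is an explicit multiplier that is exact at the Hopf point for every choice of gains and delay. We combine it with a bound showing that saturation is inactive on sustained oscillations, and with an estimate in which drag absorbs the nonlinearity of Boyle's law. No simulations are used. All numbers are either quoted from [1] or evaluated from the formulas below.

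## 2 Methods

### 2.1 Model Description

With depth $z$ positive downward and pressure $P(z)=P_0+\rho gz$, the model of [1] is

$$
m_{\rm eff}\ddot z=\Delta-\rho g\,(V_{s0}+q)\frac{P_0}{P(z)}-c_1\dot z-\tfrac12\rho C_dS|\dot z|\dot z,
$$
$$
q=\operatorname{sat}_{[0,q_{\max}]}\big(q^*+k_p(z(t-\tau)-z^*)+k_d\dot z(t-\tau)\big). \tag{1}
$$

Here $\Delta$ is the weight excess, and $V_{s0}$ and $q$ are the surface-referenced volumes of suit gas and compensator gas. The load $G^*=V_{s0}+q^*$ is neutral at the target depth $z^*$.

Put $L=P(z^*)/\rho g$, $x=(z-z^*)/L$ and $u=(q-q^*)/G^*$. Measure time in units of $1/\omega_0$, where $\omega_0^2=\Delta/(m_{\rm eff}L)$. Without approximation, (1) becomes

$$
x'=v,\qquad v'+D(v)=f:=\frac{x-u}{1+x},\qquad D(v)=cv+\eta|v|v,
$$
$$
u=\operatorname{sat}_{[u_-,u_+]}(y),\qquad y(t)=a\,x(t-\theta)+b\,v(t-\theta). \tag{2}
$$

The parameters $a=k_pL/G^*$, $b=k_dL\omega_0/G^*$, $c=c_1/(m_{\rm eff}\omega_0)$ and $\theta=\omega_0\tau$ are the groups $\kappa_p$, $\kappa_d$, $2\zeta$ and $\theta$ of [1]. The others are

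$$
\eta=\frac{\rho C_dSL}{2m_{\rm eff}},\qquad u_-=-\frac{q^*}{G^*},\qquad u_+=\frac{q_{\max}-q^*}{G^*}.
$$

We assume throughout that $a>1$, which is necessary for linear stability, and that $b\ge0$, $c,\eta,\theta>0$ and $-1<u_-<0<u_+$. We abbreviate

$$
\bar u=\min(-u_-,u_+),\qquad h=a\theta+b.
$$

As in [1], the equation is continued above the water surface, so its domain is $x>-1$. A solution is *confined* if it exists for all $t\ge0$ and $x$ stays in a compact subset of $(-1,\infty)$. The equilibria are the hovering state $x=0$ and the saturated states $x=u_\pm$.

The characteristic function at hovering is

$$
\chi(\mu)=\mu^2+c\mu-1+(a+b\mu)e^{-\mu\theta}. \tag{3}
$$

Taking moduli and arguments shows that imaginary roots occur only at $\mu=\pm i\Omega_c$ and $\theta=\theta_c+2\pi k/\Omega_c$, where $\Omega_c>0$ and

$$
\Omega_c^4+(2+c^2-b^2)\Omega_c^2=a^2-1,\qquad
\Omega_c\theta_c=\arctan\frac{b\Omega_c}{a}+\arctan\frac{c\Omega_c}{1+\Omega_c^2}. \tag{4}
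$$

The undelayed loop is stable. Since $\Omega_c$ is the only positive root of the modulus equation and is simple, all crossings are from left to right [11]. Hovering is therefore linearly stable exactly for $\theta<\theta_c$.

### 2.2 Frequency-Domain Construction

We first find, for each delay, the linear damping that would make the loop marginal. Define

$$
J(\omega)=-\operatorname{Re}\chi(i\omega)=\omega^2+1-a\cos\omega\theta-b\omega\sin\omega\theta.
$$

With $\phi=\omega\theta$,

$$
\frac{\theta^2J}{\phi\sin\phi}=\frac{\phi}{\sin\phi}+\theta^2\frac{\tan(\phi/2)}{\phi}-(a-1)\theta^2\frac{\cot\phi}{\phi}-b\theta.
$$

On $(0,\pi)$ the right side has positive derivative and runs from $-\infty$ to $\infty$. Thus $J$ has exactly one zero $\Omega=\Omega(\theta)$ with $\Phi:=\Omega\theta\in(0,\pi)$, and $J'(\Omega)>0$. Set

$$
c_*(\theta)=\frac{a\sin\Phi}{\Omega}-b\cos\Phi,\qquad
R(\omega)=c_*+b\cos\omega\theta-\frac{a\sin\omega\theta}{\omega}. \tag{5}
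$$

The critical damping $c_*$ may be negative. Let $\chi_*$ denote (3) with $c$ replaced by $c_*$. Then $\chi_*(i\omega)=-J+i\omega R$ and $\chi_*(i\Omega)=0$.

Put $Q=-\Omega^2-1+ic_*\Omega$ and $\chi_\mu=\chi_*'(i\Omega)$. Differentiating $\chi_*(i\Omega)=0$ in $\theta$ gives $\chi_\mu\Omega'/\Omega+c_*'+Q=0$. Also $\operatorname{Im}\chi_\mu=J'(\Omega)$, and the identity $|Q|^2=a^2+b^2\Omega^2$ gives

$$
\operatorname{Im}(Q\overline{\chi_\mu})=\Omega(2\Omega^2+2+c_*^2-b^2)=\frac{\Omega^4+a^2-1}{\Omega}.
$$

Multiplying the differentiated equation by $\overline{\chi_\mu}$ and taking imaginary parts, we obtain

$$
c_*'(\theta)=\frac{\Omega^4+a^2-1}{\Omega\,J'(\Omega)}>0. \tag{6}
$$

Since $\Omega_c\theta_c<\pi$, we have $\Omega(\theta_c)=\Omega_c$ and $c_*(\theta_c)=c$. Hence $c_*\le c$ exactly when $\theta\le\theta_c$.

**Lemma 1.** *For all $a>1$, $b\ge0$ and $\theta>0$, there are $p_0,p_2\ge0$ with $p_0+p_2\Omega^2=1$ such that, with $p_1=-R'(\Omega)/J'(\Omega)$,*

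$$
F(\omega):=(p_0+p_2\omega^2)R(\omega)+p_1J(\omega)\ge0\quad\text{for all real }\omega. \tag{7}
$$

*Proof.* We work with $\theta R$ and $\theta^2J$ as functions of $\phi\ge0$. This changes the $p_k$ only by positive factors, so we keep the same letters and normalize at the end. Put

$$
n=\Phi\cot\tfrac\Phi2,\qquad l=\Phi\tan\tfrac\Phi2,\qquad
\Lambda=n+l=\frac{2\Phi}{\sin\Phi},\qquad \kappa=\frac{n-l}2=\Phi\cot\Phi,
$$
$$
a_0=a\theta^2,\qquad b_0=b\theta,\qquad b_1=b_0-\Lambda/2,\qquad b_2=b_0-\Lambda.
$$

Write $\operatorname{sinc}\phi=\sin\phi/\phi$. Its derivative is $-r(\phi)\sin\phi$, where

$$
r(\phi)=\frac{1-\phi\cot\phi}{\phi^2}=\sum_{k\ge1}\frac{2}{k^2\pi^2-\phi^2}.
$$

On $(0,\pi)$ the series shows, term by term, that $r(\phi)$ increases, that $r(\phi)\ge1/3$, and that $(8-\phi^2)r(\phi)\le8/3$. Below, $r$ without an argument means $r(\Phi)=(1-\kappa)/\Phi^2$.

From $J(\Omega)=0$ and $\theta^2<a_0$,

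$$
b_1=\frac{\theta^2-a_0\cos\Phi}{\Phi\sin\Phi}<\frac{a_0}{n}. \tag{8}
$$

The inequality $J'(\Omega)>0$ says that $j:=\Lambda+a_0-b_0(1+\kappa)>0$. The function $F$ has a double zero at $\Phi$ exactly when

$$
p_1j=(p_0+p_2\Phi^2)(b_0-a_0r). \tag{9}
$$

Let $\equiv$ denote equality modulo linear combinations of $1$ and $\phi^2$. Each class of smooth functions has exactly one member with a double zero at $\Phi$. We have

$$
F\equiv-p_0a_0\operatorname{sinc}\phi+(p_0b_0-p_1a_0)\cos\phi-(p_2a_0+p_1b_0)\,\phi\sin\phi+p_2b_0\,\phi^2\cos\phi. \tag{10}
$$

We shall decompose $F$ using five functions with double zeros at $\Phi$:

$$
N_1\equiv\cos\phi,\qquad N_2\equiv4\cos\phi+\phi\sin\phi,\qquad N_3\equiv r\cos\phi-\operatorname{sinc}\phi,
$$
$$
N_4=2\big(\phi\cos\tfrac\phi2-n\sin\tfrac\phi2\big)^2\equiv(\phi^2-n^2)\cos\phi-2n\phi\sin\phi,
$$
$$
N_5=2\big(\phi\sin\tfrac\phi2-l\cos\tfrac\phi2\big)^2\equiv(l^2-\phi^2)\cos\phi-2l\phi\sin\phi.
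$$

The last two are squares, and $N_4+N_5\equiv-2\Lambda(\kappa\cos\phi+\phi\sin\phi)$. We check that the first three are also nonnegative.

On $0\le\phi\le\pi$, the function $\cos\phi$ is convex and decreasing in $\phi^2$. Since $N_1$ is its excess over a tangent line, $N_1\ge0$ there. The coefficient of $\phi^2$ in $N_1$ is positive, so $N_1(\phi)\ge N_1(\pi)$ for $\phi\ge\pi$.

The derivative of $4\cos\phi+\phi\sin\phi$ with respect to $\phi^2$ is $(\cos\phi-3\operatorname{sinc}\phi)/2$. It increases to $-1/2$ on $[0,\pi]$, because its $\phi$-derivative is $(3r(\phi)-1)\sin\phi/2$. Hence $N_2\ge0$ on $[0,\pi]$, and for $\phi\ge\pi$,

$$
N_2(\phi)-N_2(\pi)\ge4\cos\phi+\phi\sin\phi+4+\tfrac12(\phi^2-\pi^2).
$$

The right side vanishes at $\pi$ and has derivative $\phi(1+\cos\phi)-3\sin\phi\ge0$ on $[\pi,2\pi]$. Beyond $2\pi$ it is at least $(\phi^2-\pi^2)/2-\phi>0$.

The derivative of $r\cos\phi-\operatorname{sinc}\phi$ is $(r(\phi)-r)\sin\phi$, so its minimum on $[0,\pi]$ is at $\Phi$. That minimum is at most $-(r^2+\pi^{-2})^{1/2}$, which is the minimum of $r\cos\phi-\pi^{-1}\sin\phi$ on the same interval. For $\phi\ge\pi$ the function is at least $-(r^2+\phi^{-2})^{1/2}$. The minimum is therefore global, and $N_3\ge0$.

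Three cases now cover all parameters. In each, the coefficients satisfy (9), and the decomposition follows by comparison with (10).

*Case 1: $b_0>a_0r$ and $b_0\le\Lambda$.* Take $p_0=1$, $p_2=0$ and $p_1=(b_0-a_0r)/j>0$. Then

$$
F=a_0N_3+\frac{p_1b_0}{2\Lambda}(N_4+N_5)+p_1(\Lambda-b_0)N_1\ge0.
$$

*Case 2: $b_0>a_0r$ and $b_0>\Lambda$.* Take $p_2=b_2>0$ and $p_1=a_0$. Solving (9) for $p_0$ and using $nl=\Phi^2$ gives

$$
(b_0-a_0r)p_0=a_0^2-2\kappa a_0b_1-\Phi^2b_0b_2=(a_0-nb_1)(a_0+lb_1)+\tfrac14\Phi^2\Lambda^2,
$$

which is positive by (8). Put $\lambda=(a_0b_1-nb_0b_2)/\Lambda$. Since $b_0b_2\le b_1^2$, (8) also gives $\lambda>0$. Then

$$
F=p_0a_0N_3+(b_0b_2+\lambda)N_4+\lambda N_5\ge0.
$$

*Case 3: $b_0\le a_0r$.* Take $p_0=0$, $p_2=1$ and $p_1=\Phi^2(b_0-a_0r)/j\le0$. Then

$$
F=\frac{b_0}{r}\phi^2N_3+|p_1|E,\qquad E\equiv a_0\cos\phi+\delta\,\phi\sin\phi,\qquad \delta=\frac{2b_1-a_0}{1-\kappa},
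$$

where $E$ has a double zero at $\Phi$. If $\delta\ge0$, then $E=\delta N_2+(a_0-4\delta)N_1\ge0$, because

$$
4(1-\kappa)\delta\le a_0(8r-4)\le a_0r\Phi^2=a_0(1-\kappa).
$$

If $\delta<0$, then

$$
E=\frac{|\delta|}{2\Lambda}(N_4+N_5)+(a_0-\kappa\delta)N_1.
$$

The last coefficient is clearly positive for $\kappa\ge0$. For $\kappa<0$ it equals $(a_0-2\kappa b_1)/(1-\kappa)$, which is positive because $\cos\Phi<0$ forces $b_1>0$ in (8). ∎

### 2.3 Trajectory Analysis

The next step bounds sustained motion. The distance covered while coasting from speed $w\ge0$ against drag alone is

$$
d(w)=\int_0^w\frac{\sigma\,d\sigma}{D(\sigma)}=\frac1\eta\ln\Big(1+\frac{\eta w}{c}\Big)\le\frac wc.
$$

Put $M(w)=hw/(a-1)+d(w)$, and let $\bar V$ be the largest $w\ge0$ satisfying

$$
D(w)\max\{1+u_-,\,1-M(w)\}\le(a-1)M(w)+(\theta+b)w. \tag{11}
$$

In particular,

$$
\eta\bar V\le\frac{h+\theta+b+(a-1)/c}{1+u_-}. \tag{12}
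$$

**Lemma 2.** *A confined solution that does not converge to $u_-$ or $u_+$ satisfies $\limsup|v|\le\bar V$ and $\limsup|x|\le M(\bar V)$.*

*Proof.* The force $f$ is bounded. Therefore $v$ and $v'$ are bounded, and $D(\limsup|v|)\le\limsup|f|$. If $x$ converges, then $v\to0$ and the limit is an equilibrium, hence $0$. We may thus assume that $x$ does not converge, so that $v$ changes sign at arbitrarily late times.

If $v=0$ at a point with $x>u_+$, then $f>0$ and $v$ stays positive thereafter. The analogous statement holds for $x<u_-$. Consequently $u_-\le x\le u_+$ after the first zero of $v$.

Fix $w>\limsup|v|$ and put $x_w=hw/(a-1)$. At late times $|y-ax|\le hw$. Whenever $x\ge x_w$ we then have $y\ge x$, hence $u\ge x$ and $v'\le-D(v)$. In this region $v$ cannot pass from nonpositive to positive values, so $x$ cannot remain there forever. Each later visit consists of one increase followed by one decrease. During the increase,

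$$
(x+d(v))'=v+\frac{vv'}{D(v)}\le0.
$$

Thus $x\le M(w)$ eventually, and similarly $x\ge-M(w)$.

Because $x\in[u_-,u_+]$, at late times

$$
|x-u|\le|x-y|\le(a-1)|x(t-\theta)|+(\theta+b)w,
$$

while $1+x\ge\max\{1+u_-,1-M(w)\}$. Letting $w$ decrease to $\limsup|v|$ shows that this number satisfies (11). ∎

Now choose $V>\bar V$, write $M=M(V)$, and suppose that $aM+bV<\bar u$. Let $X$ be the positive root of

$$
\frac{a-1}{1+M}X^2=\Big(c+\eta V+\frac{h}{1-M}\Big)X+2.
$$

With the coefficients of Lemma 1, define

$$
A_0=\frac{(a-1)X+\theta+b}{1-M},\qquad A_1=A_0+c+\eta V,
$$
$$
A_2=\frac{1+a+bA_1}{1-M}+\frac{2}{(1-M)^2}+(c+2\eta V)A_1,
$$
$$
\Gamma=p_0+\frac{p_2}{2X^2},\qquad B=XA_0\,(p_0+|p_1|A_1+p_2A_2).
$$

Our first drag condition is that, for some $V>\bar V$,

$$
aM+bV<\bar u\qquad\text{and}\qquad\eta\Gamma>B. \tag{H}
$$

**Lemma 3.** *Assume (H). Let a solution satisfy $|x|\le M$ and $|v|\le V$, either for all large $t$ or on the whole line. Accordingly, let $I=[t_0,T]$ with $t_0$ large and fixed, or $I=[-T,T]$. Let $\|\cdot\|$ be the norm of $L^3(I)$, and put $N=\|v\|$.*

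*If $N$ stays bounded as $T\to\infty$, then $x$ and its first three derivatives tend to zero at each infinite end. If $N\to\infty$, or if the solution is a nonzero whole-line solution, then $\|v'\|\le(A_1+o(1))N$ and*

$$
(\eta\Gamma-B-o(1))\,N^3\le(c_*-c)\int_I(p_0v^2+p_2v'^2)\,dt. \tag{13}
$$

*Proof.* By (H), $u=y$. Hence $x$ is $C^3$ with bounded derivatives. If $N$ is bounded, uniform continuity gives $v\to0$ and then $v'\to0$. The equation gives $x\to0$, and its derivative gives $v''\to0$.

Time shifts, cutoffs, and integrations by parts produce terms that depend only on the solution near the ends of $I$. These terms are $O(1)$. They are $o(1)$ in the whole-line case with $N$ bounded, where $N$ has a positive limit. In every case under consideration they are therefore negligible relative to $N$ and $N^3$. We write $\lesssim$ for inequality up to a factor $1+o(1)$.

Minkowski's inequality gives

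$$
\|y-ax\|\lesssim hN,\qquad \|x-y\|\lesssim(a-1)\|x\|+(\theta+b)N.
$$

Write the equation as

$$
\frac{(a-1)x}{1+x}=-v'-D(v)-\frac{y-ax}{1+x}.
$$

Multiply by $x|x|$ and integrate the first term on the right by parts. Hölder's inequality yields

$$
\frac{a-1}{1+M}\|x\|^3\lesssim\Big(c+\eta V+\frac h{1-M}\Big)\|x\|^2N+2\|x\|N^2+o(N^3).
$$

Thus $\|x\|\lesssim XN$, and in turn $\|f\|\lesssim A_0N$ and $\|v'\|\lesssim A_1N$. Since $|f|\le2/(1-M)$ and

$$
v''=\frac{v-y'-vf}{1+x}-D'(v)v',
$$

we also have $\|v''\|\lesssim A_2N$. Up to end terms, $N^3=-2\int x|v|v'$. The Cauchy–Schwarz inequality and $\int x^2|v|\lesssim X^2N^3$ therefore give

$$
N^3\lesssim4X^2\int_I|v|\,v'^2. \tag{14}
$$

Put $Zv=p_0v+p_1v'-p_2v''$. For a compactly supported $C^3$ function $\tilde x$, Plancherel's theorem and Lemma 1 give

$$
\int\big(\chi_*(\partial_t)\tilde x\big)\,Z\tilde x'\,dt=\frac1{2\pi}\int\omega^2F(\omega)\,|\hat{\tilde x}(\omega)|^2\,d\omega\ge0.
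$$

Apply this to $x$ multiplied by a smooth cutoff that equals one on $I$ and has transitions of fixed shape. Since $f=x-y-xf$, the equation reads

$$
\chi_*(\partial_t)x=(c_*-c)v-\eta|v|v-xf.
$$

Integrating by parts, we obtain

$$
\eta\int_I\big(p_0|v|^3+2p_2|v|v'^2\big)\le(c_*-c)\int_I(p_0v^2+p_2v'^2)+\|x\|\,\|f\|\,\|Zv\|+o(N^3).
$$

The product of norms is $\lesssim BN^3$. By (14), the left side is at least $(\eta\Gamma-o(1))N^3$. ∎

## 3 Results

The first result extends the linear threshold to motions of any amplitude.

**Theorem 1.** *Assume (H). If $\theta\le\theta_c$, every confined solution converges to $0$, $u_-$ or $u_+$. If $\theta>\theta_c$, every confined solution satisfies*

$$
\limsup_{T\to\infty}\Big(\frac1T\int_0^T|v|^3dt\Big)^{1/3}\le\frac{p_0+p_2A_1^2}{\eta\Gamma-B}\,\big(c_*(\theta)-c\big). \tag{15}
$$

*Proof.* We may assume that the solution does not converge to $u_\pm$. By Lemma 2, Lemma 3 applies. If $N$ is bounded, the solution converges to $0$. Otherwise (13) holds. For $\theta\le\theta_c$ its right side is nonpositive, which is a contradiction. For $\theta>\theta_c$, Hölder's inequality bounds its right side by

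$$
(c_*-c)(p_0+p_2A_1^2+o(1))\,N^2T^{1/3},
$$

and (15) follows. ∎

The threshold cannot be raised, because porpoising begins immediately beyond it.

**Theorem 2.** *Assume (H) at $\theta=\theta_c$. For all sufficiently small $\theta-\theta_c>0$, equation (2) has exactly one nonconstant periodic orbit. It is orbitally asymptotically stable, and every confined solution converges to it or to an equilibrium. Its peak-to-peak depth amplitude is*

$$
A=\frac{3\pi\,m_{\rm eff}\,\omega_0}{2\rho\,C_dS}\;\frac{\Omega_c^4+a^2-1}{\Omega_c^2\,J'(\Omega_c)}\;(\tau-\tau_c)+O\big((\tau-\tau_c)^2\big), \tag{16}
$$

*where $\tau_c=\theta_c/\omega_0$ and $J'(\Omega_c)=(2+c\theta_c)\Omega_c-b\sin\Omega_c\theta_c$.*

*Proof.* We first construct the local branch. Put $x(t)=\varepsilon w(\nu t)$ with $\varepsilon\ge0$, where $w$ is $2\pi$-periodic and its first harmonic is $\cos$. With $Y=aw(\cdot-\nu\theta)+b\nu w'(\cdot-\nu\theta)$, the unsaturated equation becomes

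$$
\nu^2w''+c\nu w'-w+Y+\varepsilon\Big[\eta\nu^2|w'|w'+\frac{w(w-Y)}{1+\varepsilon w}\Big]=0. \tag{17}
$$

The left side is a $C^1$ map of $(w,\nu,\theta,\varepsilon)\in C^2_{2\pi}\times\mathbb R^3$ into $C^0_{2\pi}$ near $(\cos,\Omega_c,\theta_c,0)$, where it vanishes.

On functions without a first harmonic, its $w$-derivative at that point is Fredholm of index zero. It is injective there, because $\chi(ik\Omega_c)\ne0$ for $k\ne\pm1$. The $\nu$- and $\theta$-derivatives are first harmonics with complex amplitudes $i\chi_\mu$ and $i\Omega_cQ$. These are independent over $\mathbb R$, since $\operatorname{Im}(Q\overline{\chi_\mu})>0$. The implicit function theorem gives a locally unique $C^1$ branch parametrized by $\varepsilon$.

The first harmonic of $|\sin|\sin$ is $(8/3\pi)\sin$. At $\varepsilon=0$, the second term in the bracket contains only the harmonics $0$ and $2$. The bracket is Lipschitz along the branch, so the first harmonic of (17) is

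$$
\chi(i\nu)+\frac{8i}{3\pi}\eta\Omega_c^2\,\varepsilon=O(\varepsilon^2).
$$

The real part gives $\nu=\Omega(\theta)+O(\varepsilon^2)$. The imaginary part then gives

$$
c_*(\theta)-c=\frac{8}{3\pi}\eta\Omega_c\,\varepsilon+O(\varepsilon^2). \tag{18}
$$

By (6), $d\theta/d\varepsilon>0$ near zero. The branch thus contains one orbit for each $\theta$ slightly above $\theta_c$, and none for $\theta\le\theta_c$. Formula (16) follows from $A=2L\varepsilon+O(\varepsilon^2)$.

For stability, rescale the delay to one and adjoin the equation $\theta'=0$. The center manifold theorem for $C^1$ retarded equations [12, Ch. IX; 13, Ch. 10] gives a locally invariant $C^1$ manifold with a two-dimensional slice for each nearby $\theta$. It contains every whole-line solution that stays in a fixed small neighborhood of zero. Because the remaining roots have negative real part, a cycle that is asymptotically stable in a slice is asymptotically stable in the full space.

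The flow in each slice rotates about zero. It has a continuous return map $\Pi(s,\theta)$ on a short ray $0<s\le s_0$, increasing in $s$. A fixed point is a small periodic solution with frequency near $\Omega_c$. By the Arzelà–Ascoli theorem, such solutions approach a pure first harmonic after normalization as their size and $|\theta-\theta_c|$ tend to zero. For small $s_0$ and $|\theta-\theta_c|$, all fixed points therefore belong to the branch above.

For $\theta<\theta_c$ we have $\Pi(s,\theta)<s$ near zero, and hence on the whole ray. There is no fixed point at $s_0$ for $\theta$ near $\theta_c$, so $\Pi(s_0,\theta)<s_0$ persists past $\theta_c$. For $\theta>\theta_c$ we have $\Pi(s,\theta)>s$ near zero. The unique fixed point thus attracts the whole ray, and the cycle is asymptotically stable.

It remains to exclude large motions. Suppose that $\theta_k\to\theta_c$, and that there are confined solutions, not converging to $u_\pm$, with $\limsup(|x|+|v|)$ bounded away from zero. By (11) and (12), $\bar V$ is upper semicontinuous in $\theta$, so $\bar V(\theta_k)<V$ for large $k$. Lemma 2, time translation and the Arzelà–Ascoli theorem produce a nonzero whole-line solution at $\theta_c$ with $|x|\le M$ and $|v|\le V$. This contradicts (13).

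For $\theta$ near $\theta_c$, the limit set of every such solution therefore lies in the slice, close to zero. If this set is not $\{0\}$, it meets the open basin of the cycle, and the solution converges to the cycle. ∎

We turn to runaway. Our second drag condition is that a speed $V_0>0$, with $d_0=d(V_0)$, satisfies

$$
d_0<1+u_-,\qquad D(V_0)>\frac{u_+-u_-+d_0}{1+u_--d_0},\qquad ad_0+hV_0<(a-1)\bar u. \tag{S}
$$

A continuous history on $[-\theta,0]$ is *admissible* if $|v(t)|\le V_0$ and $|x(t)-x(0)|\le V_0|t|$.

Freezing $u=u_\pm$ in (2) gives a planar system with a saddle at $(u_\pm,0)$. Traced backward, the branches of its stable manifold remain in the quadrants where $x-u_\pm$ and $v$ have opposite signs. There $|v'|\ge|D(v)|$, so $|dx/dv|\le v/D(v)$. For $|v|\le V_0$ the stable manifold is therefore a graph $x=\Sigma_\pm(v)$, with

$$
|\Sigma_\pm(v)-u_\pm|\le d(|v|).
$$

These separatrices do not involve $a$, $b$ or $\theta$, and (S) implies $\Sigma_-<0<\Sigma_+$.

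**Theorem 3.** *Assume (S). A solution with an admissible history ending at $(x_0,v_0)$ is confined if and only if*

$$
\Sigma_-(v_0)\le x_0\le\Sigma_+(v_0). \tag{19}
$$

*If the left inequality fails, then $x\to-1$, so the diver surfaces. If the right inequality fails, then $x\to\infty$. Both escapes occur under every measurable control with values in $[u_-,u_+]$.*

*If also (H) holds and $\theta\le\theta_c$, the solution converges to hovering exactly when both inequalities in (19) are strict.*

*Proof.* Let $K$ be the set of states with $|v|\le V_0$ that satisfy (19), and suppose that the solution has remained in $K$ up to some time. If $|v|=V_0$ at that time, the second inequality of (S) makes $|v|$ decrease. If $x=\Sigma_-(v)$, then

$$
y\le a(u_-+d_0)+hV_0<u_-.
$$

The control therefore equals $u_-$ near that time, and the solution follows the separatrix. The same holds for $\Sigma_+$. Hence the solution cannot leave $K$. By backward uniqueness for the frozen systems, a solution starting strictly between the separatrices never reaches them.

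Suppose instead that $x_0<\Sigma_-(v_0)$. Let $\tilde x$ be the frozen solution starting from $(\Sigma_-(v_0),v_0)$, and put $e=\tilde x-x$. Then $e(0)>0$ and $e'(0)=0$. As long as $e>0$,

$$
e''+k(t)e'=\frac{1+u}{1+x}-\frac{1+u_-}{1+\tilde x}>0,
$$

where $k$ is a difference quotient of $D$. Thus $e$ increases, and $x$ has a limit at the end of its interval of existence.

If that limit exceeded $-1$, the solution would be global. Its limit would lie below $u_-$, because $\tilde x\to u_-$. Then $f$, and eventually $v$, would stay below a negative constant, which is impossible. Hence $x\to-1$. The same comparison with $u_+$ gives $x\to\infty$ on the deep side.

Finally, a solution converging to $u_\pm$ is eventually saturated, so it lies on a separatrix. This is excluded when (19) is strict, and Theorem 1 then gives convergence to $0$. ∎

The two drag conditions do not restrict the gains.

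**Proposition 4.** *Fix $a,b,c,u_\pm$ and any $\theta_1>0$. For all sufficiently large $\eta$, (H) holds throughout $0<\theta\le\theta_1$. The same is true of (S), for any fixed $V_0<(a-1)\bar u/(a\theta_1+b)$.*

*Proof.* By (12) we may take $V=C/\eta$ with $C$ fixed. Then $M=O(1/\eta)$, and $X$, $A_0$, $A_1$ and $A_2$ stay bounded.

At $\theta=0$ the function $J$ has the simple zero $\sqrt{a-1}$. Hence $\Omega>0$ and $p_1$ extend continuously to $[0,\theta_1]$. The normalization $p_0+p_2\Omega^2=1$ now keeps $B$ bounded and $\Gamma$ bounded away from zero, which gives (H). Condition (S) follows from $d_0\to0$ and $D(V_0)\to\infty$. ∎

The conditions also hold at physical parameter values. The baseline data of [1], together with (4), give

$$
a=4.053,\quad b=0.8318,\quad c=0.9502,\quad \Omega_c=1.7248,\quad \theta_c=0.42398,\quad u_-=-0.3939.
$$

With $\rho=1025\,\mathrm{kg\,m^{-3}}$ and standard surface pressure, they also give $m_{\rm eff}=100\,$kg and $L=25.08\,$m. Suppose that

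$$
C_dS\ge0.55\,\mathrm m^2,\qquad 7.8\ \text{liters}\le q_{\max}\le35\ \text{liters}.
$$

Then $\eta\ge70$, $\bar u=0.3939$ and $u_+<3.15$. We verify (H) and (S) for every $\theta\le\theta_c$, using $h\le2.551$ and $\theta+b\le1.256$.

With $W=\eta w>0$, inequality (11) implies

$$
(0.95+W)\max\{0.606,\,1-M(w)\}\le3.807+3.054\,\frac{\ln(1+W/0.95)}{W}.
$$

The right side decreases in $W$. Using the entry $0.606$ excludes $W\ge7$. For $W<7$ we have $M(w)<0.114$, and the second entry then excludes $W\ge4.7$. We may thus take $V=4.7/\eta$, which gives

$$
M<0.082,\qquad aM+bV<0.39,\qquad X<3.22,\qquad A_0<12.1,\qquad A_1<17.8.
$$

Since $J(1/\theta)>0$, we have $\Phi<1$ and $r<0.358$. Case 1 of Lemma 1 applies, so $p_0=1$, $p_2=0$ and

$$
0<p_1\le\frac{\theta^2(b-a\theta/3)}{2(1-b\theta)}\le\frac{4b^3/(3a^2)}{1.294}<0.037.
$$

Hence $\Gamma=1$ and $B<65<\eta$, which proves (H).

For (S), take $V_0=0.3$, corresponding to $0.95\,\mathrm{m\,s^{-1}}$. Then $d_0<0.045$. The other two inequalities follow from $6.58>6.40$ and $0.95<1.20$.

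Finally, linear stability alone does not exclude porpoising.

**Proposition 5.** *Let $a=2\sqrt3$ and $b=2/\sqrt3$. For all sufficiently small $c,\eta>0$, equation (2) has a nonconstant periodic solution at some delay $\theta<\theta_c$.*

*Proof.* The implicit function argument for (17) remains valid at $c=\eta=0$. There

$$
\Omega_c=\sqrt3,\qquad \theta_c=\frac{\pi}{6\sqrt3},\qquad \chi(0)=2\sqrt3-1,\qquad \chi(2i\Omega_c)=3\sqrt3-13-i,
$$

and the unsaturated equation is $\chi(\partial_t)x=-xx''$. Its quadratic terms have no first harmonic, so $\nu-\Omega_c$ and $\theta-\theta_c$ are $O(\varepsilon^2)$. They give

$$
x=\varepsilon\cos\nu t+\frac{3\varepsilon^2}{2}\Big[\frac1{\chi(0)}+\operatorname{Re}\frac{e^{2i\nu t}}{\chi(2i\Omega_c)}\Big]+O(\varepsilon^3).
$$

The first harmonic at the next order is

$$
\Big[-\frac5{\sqrt3}+i(1-4\theta_c)\Big](\nu-\Omega_c)-4\sqrt3\,i\,(\theta-\theta_c)
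=\frac{\varepsilon^2}{4}\Big[\frac{18}{\chi(0)}+\frac{45}{\chi(2i\Omega_c)}\Big]+O(\varepsilon^3).
$$

To three decimals, the two brackets are $-2.887-0.209i$ and $1.632+0.727i$. Hence $\theta-\theta_c=-C\varepsilon^2+O(\varepsilon^3)$ with $0.021<C<0.023$.

Fix a small $\varepsilon>0$. Both the branch and $\theta_c$ depend continuously on $(c,\eta)$, so the inequality $\theta<\theta_c$ persists for small positive $c$ and $\eta$. ∎

## 4 Discussion

Under (H) and (S), a linearly stable diver recovers from every admissible start from which any controller could recover. Prediction or faster reactions cannot enlarge that set. For the baseline diver this holds at every delay up to and including $\tau_c\approx3.357\,$s.

At rest, the shallow escape threshold is exactly $z-z^*=Lu_-$. For the baseline diver this is $-9.88\,$m, consistent with the last recoverable grid point of $-9.6\,$m in [1]. For the drysuit diver it is $-19.8\,$m, which lies outside the window of $\pm16\,$m sampled there. That diver therefore also has a runaway region, since the escape comparison at rest needs no drag condition.

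The closed forms can be compared with the reported computations. Equation (6) gives $c_*'(\theta_c)=3.922$ at baseline, so that

$$
\frac{\partial\tau_c}{\partial\ln c_1}=\frac{c}{\omega_0c_*'}=1.918\,\mathrm s.
$$

This matches the finite-difference value in [1]. Equation (16) gives the amplitude slope $0.132\,\mathrm{m^3\,s^{-1}}/(C_dS)$. The text of [1] does not list $C_dS$ or $q_{\max}$, but its observed slope of about $0.22\,\mathrm{m\,s^{-1}}$ corresponds to $C_dS\approx0.60\,\mathrm m^2$. This inferred value lies in the range verified above.

The bound (15) applies to all confined motions, whether or not they are periodic. In Case 1 its right side is $(c_*-c)/(\eta-B)$. By (18), the cubic mean speed of the cycle near onset is about $0.885\,(c_*-c)/\eta$. For strong drag, the bound therefore exceeds the true value near onset by a factor of only about $1.13$.

The results have limits. Conditions (H) and (S) are sufficient, and we have not determined the least drag for which the conclusions hold. We evaluated them only for the baseline gains. Existence and uniqueness of the cycle are proved only near onset, and at longer delays we obtain only (15) and the escape boundary. Theorem 3 requires an admissible history, so a sudden displacement from a neutral history must first be followed for one delay interval. All statements concern the idealized model and are not guidance for actual dives.

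## 5 Conclusion

For sufficiently strong drag and any gains $a>1$, $b\ge0$, the linear Hopf delay of the diver model is also its global threshold for porpoising. The oscillation that appears there is unique and stable, with a closed-form amplitude slope. The runaway boundary is fixed by the two saturated saddles and cannot be improved by any control law. With weak drag, periodic motion can occur while hovering is still linearly stable. The least sufficient drag, and uniqueness of the cycle far from onset, remain open.
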